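\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage{tikz}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\title[Bounding the bitangents on the convex hull]{Bounding the number of bitangents on the convex hull of a real plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each edge of the convex hull of a smooth real plane curve of degree $d$ lies on a real bitangent. We prove that the number of ovals plus the number of edges joining an oval to itself is at most $d(d-1)/2$. This companion of Harnack's inequality is sharp in every even degree. We deduce that the convex hull has fewer than $7d^2/8$ edges, and we show that the largest number of edges for a maximal curve is $3d^2/4+O(d)$.
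\end{abstract}

\maketitle

\section{Introduction}
In this note, we study how many real bitangents of a plane curve can support its convex hull. For quartics, bitangents and convexity are closely related. The convex hull of a smooth quartic has at most four edges~\cite[\S4]{Kum19}, and Kummer and McKean~\cite{KM23} used convex hulls of pairs of ovals to bound the signed count of bitangents of Larson and Vogt~\cite{LV21}. Both results rely on theta characteristics, which correspond to bitangents only in degree four. Signed counts have since been found in higher degree~\cite{BBG24,Blo24}. Here we treat the convex hull, where the bitangents are counted without signs.

Let $C\subset\PP^2$ be a smooth real curve of degree $d=2k$ and genus $g=\binom{d-1}{2}$. We always assume that $C(\R)$ is nonempty and contained in the affine chart $\R^2$. An \emph{edge} is a one-dimensional face of $K=\conv C(\R)$. We call an edge a \emph{dent} if it meets only one oval of $C$, and a \emph{bridge} otherwise (see Figure~\ref{fig:edges}). Let $\ell(C)$, $e(C)$ and $\delta(C)$ be the numbers of ovals, edges and dents. Dually, the edges are the corners of a component of the avoidance locus of~\cite{KKP19}.

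Two classical theorems restrict these numbers. Harnack's inequality~\cite{Har76} states that $\ell(C)\leq g+1$, and $C$ is called \emph{maximal} if equality holds. Klein's bound $d(d-2)$ on the number of real flexes~\cite{Kle76} gives $\delta(C)\leq d(d-2)/2$, because each dent hides at least two flexes. Arroyo, Brugall\'e and L\'opez de Medrano~\cite{ABL14} attained the latter bound in every even degree, using curves with $k$ nested ovals. Each of the two bounds is about $d^2/2$. Our main result is that essentially the same bound holds for the sum.

\begin{thm}\label{thm:main}
Let $C$ be a smooth real plane curve of degree $d$ with $C(\R)\subset\R^2$. Then
\[\ell(C)+\delta(C)\leq\binom{d}{2}.\]
In particular, a maximal curve has at most $d-2$ dents.
\end{thm}

The curves of~\cite{ABL14} give equality in every even degree. Theorem~\ref{thm:trade} shows that ovals can be traded for dents at the rate of one for one, up to an error $O(d)$, over the whole range.

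Next we count all edges. The largest number that we know of in earlier work is the value $d(d-2)/2$ of~\cite{ABL14}, while Klein's bound and the lemmas of Section~\ref{sec:facts} give $e(C)\leq 5d(d-2)/4$. We improve both estimates, and for maximal curves we close the gap up to $d+4$.

\begin{thm}\label{thm:edges}
Let $d\geq2$ be even.
\begin{enumerate}[(a)]
\item If a real polynomial of degree $d$ has compact zero set in $\R^2$, then the convex hull of this set has at most $(d-2)(7d+4)/8$ edges.
\item Every maximal curve of degree $d$ satisfies $e(C)\leq\frac34d(d-2)+d-2$.
\item Some maximal curve of degree $d$ satisfies $e(C)\geq\frac34d(d-2)-6$.
\end{enumerate}
\end{thm}

For curves that are not maximal, we do not determine the best coefficient of $d^2$. By Theorem~\ref{thm:edges}, it lies between $3/4$ and $7/8$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.4]
\draw[very thick] plot[domain=0:360,samples=200]
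 ({(1.3+0.45*cos(2*\x))*cos(\x)},{(1.3+0.45*cos(2*\x))*sin(\x)}) -- cycle;
\draw[very thick] (3,0) circle (0.3);
\draw[very thick] (-0.8,0) circle (0.25);
\draw[very thick,red] (-0.692,0.939) -- (0.692,0.939);
\draw[very thick,red] (-0.692,-0.939) -- (0.692,-0.939);
\draw[very thick,blue] (1.028,0.894) -- (3.085,0.288);
\draw[very thick,blue] (1.028,-0.894) -- (3.085,-0.288);
\fill (-1.75,0) circle (1.6pt);
\fill (3.3,0) circle (1.6pt);
\fill (0.865,0.928) circle (1.6pt);
\fill (0.865,-0.928) circle (1.6pt);
\node[red] at (0,1.15) {dent};
\node[blue] at (2.3,0.85) {bridge};
\end{tikzpicture}
\caption{Dents, bridges and marked points}
\label{fig:edges}
\end{figure}

\section{Some facts on convex hulls and ovals}\label{sec:facts}
This section reduces our problem to generic curves and describes how the ovals meet the boundary of the convex hull.

\begin{lem}\label{lem:persist}
Let $Z,Z_1,Z_2,\ldots\subset\R^2$ be compact. Suppose that $\conv Z$ has nonempty interior, that $\conv Z_n\to\conv Z$ in the Hausdorff metric, and that every limit of points of the $Z_n$ lies in $Z$. Let $E\not\subset Z$ be an edge of $\conv Z$. Then for large $n$ there is an edge $E_n$ of $\conv Z_n$ such that every subsequential limit of the $E_n$ is a segment of positive length in $E$.
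\end{lem}

\begin{proof}
Choose $p\notin Z$ in the relative interior of $E$ and points $p_n\in\partial\conv Z_n$ converging to $p$. Some disc around $p$ misses $Z_n$ for all large $n$, so it contains no extreme point of $\conv Z_n$. Hence $p_n$ lies on an edge $E_n$ whose endpoints are outside this disc. A limit of the $E_n$ is a segment of $\partial\conv Z$ with $p$ in its relative interior, so it lies in $E$.
\end{proof}

Note that distinct edges $E$ give distinct edges $E_n$ for large $n$. We call a smooth curve \emph{generic} if its dual curve has only nodes and cusps. Generic curves are dense among the real curves of degree $d$.

\begin{cor}\label{cor:generic}
It suffices to prove Theorem~\ref{thm:main} and parts (a) and (b) of Theorem~\ref{thm:edges} for generic curves $C$ with $C(\R)\subset\R^2$.
\end{cor}

\begin{proof}
A compact real algebraic set contains no segment, so Lemma~\ref{lem:persist} applies to all edges. A small perturbation of a smooth curve moves its ovals by a small isotopy. It therefore preserves $\ell$ and decreases neither $e$ nor $\delta$.

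Now let $f(u,v)$ be a polynomial of degree $d=2k$ with compact zero set $Z$. If $\conv Z$ has empty interior, then it has at most one edge, and it has none if $d=2$. So assume that the interior is nonempty. After a change of sign, $f$ is positive outside $\conv Z$. Choose $R$ such that $u^2+v^2<R$ on $Z$, and let
\[f_\epsilon=f+\epsilon\big((u^2+v^2)^k-R^k\big),\qquad\epsilon>0.\]
Then $f_\epsilon$ has a positive definite leading form, is negative on $Z$, and is positive where $u^2+v^2\geq R$. Thus the convex hull of its zero set contains $Z$, and its zeros approach $Z$ as $\epsilon\to0$. We conclude by applying Lemma~\ref{lem:persist} to generic polynomials close to the $f_\epsilon$.
\end{proof}

Until the end of Section~\ref{sec:upper}, the curve $C$ is generic and we write $\ell,e,\delta$ for $\ell(C),e(C),\delta(C)$. We assume that $e\geq1$, since otherwise the upper bounds follow from Harnack's inequality.

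Each edge meets $C$ only at its two endpoints, where it is simply tangent to $C$. The tangent is the only supporting line at a point of $C\cap\partial K$, so distinct edges are disjoint. Their complement in $\partial K$ thus consists of $e$ open intervals of $C(\R)$, which we call \emph{free intervals}. An oval is \emph{visible} if it meets $\partial K$ and \emph{hidden} otherwise. Every visible oval contains a free interval. Let $m$ be the number of visible ovals.

\begin{defn}
On each free interval, choose a \emph{marked point} whose tangent is not parallel to a real bitangent of $C$ in $\R^2$. The marked points cut the visible ovals into $e$ open intervals, which we call \emph{arcs}. Orient $\partial K$ and all ovals counterclockwise. If an arc $\alpha$ runs from $a$ to $a'$, its \emph{shadow} $\alpha^*$ is the open interval of $\partial K$ running from $a$ to $a'$. If $a=a'$, this means $\alpha^*=\partial K\setminus\{a\}$. An arc is \emph{short} if its shadow contains no marked point.
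\end{defn}

\begin{lem}\label{lem:shadows}
The following are true.
\begin{enumerate}[(a)]
\item An arc and its shadow coincide near both of their ends.
\item The shadows of the arcs of a visible oval partition the complement in $\partial K$ of the marked points of that oval.
\item There are exactly $\delta$ short arcs. Their shadows are pairwise disjoint. Each of these shadows contains one dent, whose endpoints lie on the arc.
\end{enumerate}
\end{lem}

\begin{proof}
The disc bounded by a visible oval $O$ lies in $K$. Hence the orientations of $O$ and $\partial K$ agree along free intervals, which gives (a). Join an interior point of this disc to the marked points of $O$ by paths in the disc that are otherwise disjoint. The cyclic order in which these paths leave the point is the cyclic order of their ends both on $O$ and on $\partial K$. This gives (b). By (b), the short arcs correspond to pairs of consecutive marked points on $\partial K$ that lie on the same oval. This gives (c).
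\end{proof}

\begin{lem}\label{lem:bridges}
There are at most $2m-2$ bridges.
\end{lem}

\begin{proof}
Label each marked point by its oval. The bridges are the changes of label in the resulting cyclic word. Two disjoint paths in $K$ cannot have interlaced endpoints on $\partial K$, so the labels define a noncrossing partition. Such a partition has a block consisting of consecutive points. Deleting this block removes at most two changes of label, and the claim follows by induction on $m$.
\end{proof}

\begin{lem}\label{lem:petrovsky}
We have $m\leq\frac38d(d-2)+1$.
\end{lem}

\begin{proof}
An oval is even or odd according to the parity of the number of ovals surrounding it. Let $p$ be the number of even ovals, and let $n^-$ be the number of odd ovals that immediately surround at least two ovals. The strengthened Petrovsky inequality (see~\cite{Arn71} and~\cite[\S3]{Vir86}) states that
\[p-n^-\leq\tfrac32k(k-1)+1.\]
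At least $n^-$ even ovals are surrounded by another oval. A visible oval is surrounded by none, so $m\leq p-n^-$.
\end{proof}

\section{Proving the upper bounds}\label{sec:upper}
Let $X=C(\C)\cap\C^2$, and let $\Sigma$ be the quotient of $X$ by complex conjugation. Moving the line at infinity slightly does not change $\ell$, $e$ or $\delta$, so we may assume that it was chosen transverse to $C$ from the start. Then $\Sigma$ is a connected surface with boundary $C(\R)$ and $k$ punctures, and
\[\chi(\Sigma)=1-g-k.\]

The plan is to cut $\Sigma$ along one ray for each marked point and to count the resulting pieces in two ways. The Euler characteristic shows that there are many pieces. Intersecting with real lines shows that all but $k-1$ of them contain an arc of a special kind, and such arcs are scarce. As in Viro's proof of Klein's formula~\cite{Vir88}, the real and complex pictures are linked by the fact that a non-real point lies on exactly one real line.

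\begin{lem}\label{lem:rays}
For each marked point $a$ there is a properly embedded ray $\gamma_a\subset\Sigma$ that starts at $a$ and otherwise misses $C(\R)$. These rays can be chosen pairwise disjoint and such that no real line meeting $K$ contains a non-real point lying over one of them.
\end{lem}

\begin{proof}
Let $\lambda_a$ be a real affine function that defines the tangent at $a$ and is nonpositive on $K$. Since $C$ has no real point at infinity, the map $\lambda_a\colon X\to\C$ is proper. For $t>0$ the real line $\lambda_a=t$ misses $K$. If it were tangent to $C$, it would be tangent at two conjugate points, contrary to the choice of $a$. Hence $\lambda_a^{-1}((0,\infty))$ consists of $d$ disjoint intervals without real points. As $\lambda_a$ has a double zero at $a$, exactly two of them end at $a$, and these two are conjugate. Let $\gamma_a$ be their image in $\Sigma$, together with $a$.

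The real line through a non-real point over $\gamma_a$ has the form $\lambda_a=t$ with $t>0$, so it misses $K$. Moreover, $a$ is the unique point of $K$ closest to this line. Hence the rays are disjoint.
\end{proof}

\begin{defn}
A \emph{piece} is a connected component of $\Sigma\setminus\bigcup_a\gamma_a$. Let $N$ be the number of pieces.
\end{defn}

Each arc and each hidden oval lies in exactly one piece. Since $\Sigma$ is connected, each piece is adjacent to one side of some ray. Thus each piece contains at least one arc.

\begin{lem}\label{lem:many}
We have $N\geq 1-g-k+e+\ell-m$.
\end{lem}

\begin{proof}
Each ray has a contractible neighbourhood that it divides into two contractible parts. By Mayer--Vietoris, removing it raises the Euler characteristic by one. Hence the Euler characteristics of the pieces add up to $1-g-k+e$. Now glue a disc to each of the $\ell-m$ hidden ovals. Every piece remains a connected surface with nonempty boundary, so its Euler characteristic is at most one.
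\end{proof}

To bound $N$ from above, we attach an integer to each piece. Call a real line $M$ \emph{admissible} if it meets the interior of $K$ and contains no marked point. For a piece $P$, let $n_P(M)$ be the number of points of $M\cap C(\C)$ lying over $P$, counted with multiplicity. Set
\[h_P(M)=n_P(M)-\sum_{\alpha\subset P}|M\cap\alpha^*|,\]
where the sum runs over the arcs in $P$.

\begin{lem}\label{lem:constant}
The integer $h_P=h_P(M)$ does not depend on the admissible line $M$, and $\sum_Ph_P=d-2m$.
\end{lem}

\begin{proof}
The point at infinity of $M$ is real, so all $d$ points of $M\cap C(\C)$ lie in $X$. By Lemma~\ref{lem:rays}, none of them lies over a ray. The pieces are open in $\Sigma$, so $n_P$ is locally constant on the set of admissible lines. So is $|M\cap\alpha^*|$, since the two points of $M\cap\partial K$ vary continuously.

The lines meeting the interior of $K$ form a connected surface, and only finitely many of them contain two marked points. It therefore suffices to let $M$ cross a single marked point $a$, lying on an oval $O$. At this moment $M$ is transverse to $C$ at $a$. So one simple real point of $M\cap C$ moves through $a$, and it is also one of the two points of $M\cap\partial K$. By Lemma~\ref{lem:shadows}, this point lies on an arc of $O$ if and only if it lies on the shadow of that arc. These contributions to $h_P(M)$ cancel. Its membership in the shadows belonging to other ovals does not change, and neither do the contributions of the other points. Hence $h_P(M)$ does not change.

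Finally, the $n_P(M)$ add up to $d$, and by Lemma~\ref{lem:shadows}(b) each of the two points of $M\cap\partial K$ lies in exactly $m$ shadows.
\end{proof}

The integers $h_P$ can be negative. We correct for this by choosing a base point.

\begin{defn}
Fix an unmarked point $b$ on a free interval. Each of the $m-1$ visible ovals not containing $b$ has exactly one arc whose shadow contains $b$. We call these arcs \emph{back arcs}. The \emph{weight} of a piece $P$ is
\[w_P=h_P+2\cdot\#\{\text{back arcs in }P\}.\]
\end{defn}

The shadow of a back arc contains the whole free interval of $b$, and hence a marked point. So no back arc is short. By Lemma~\ref{lem:constant},
\begin{equation}\label{eq:total}
\sum_Pw_P=d-2m+2(m-1)=2(k-1).
\end{equation}

\begin{lem}\label{lem:nonnegative}
Every weight $w_P$ is even and nonnegative. If $P$ contains a back arc, then $w_P>0$.
\end{lem}

\begin{proof}
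Let $M$ be an admissible line through $b$. For an arc $\alpha$, let $M\cdot\alpha$ be the number of points of $M\cap\alpha$, counted with multiplicity. Put
\[c_\alpha=\begin{cases}M\cdot\alpha-|M\cap\alpha^*|+2&\text{if $\alpha$ is a back arc,}\\ M\cdot\alpha-|M\cap\alpha^*|&\text{otherwise.}\end{cases}\]
The non-real points and the hidden ovals contribute an even nonnegative number $\nu$ to $n_P(M)$, and $w_P=\nu+\sum_{\alpha\subset P}c_\alpha$.

Each of $M\cdot\alpha$ and $|M\cap\alpha^*|$ is odd exactly when $M$ separates the ends of $\alpha$. So $c_\alpha$ is even, and to prove $c_\alpha\geq0$ it suffices to prove $c_\alpha\geq-1$. Recall that $M\cap\partial K$ consists of $b$ and one more point. There are three cases.
\begin{enumerate}[(i)]
\item If $b\notin\alpha^*$, then $|M\cap\alpha^*|\leq1$.
\item If $b\in\alpha$, then $M\cdot\alpha\geq1$ and $|M\cap\alpha^*|\leq2$.
\item Otherwise $\alpha$ is a back arc, and $c_\alpha\geq M\cdot\alpha$.
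\end{enumerate}
This proves the first claim. All but finitely many real lines through $b$ are admissible. Given a back arc $\alpha\subset P$, we can thus choose $M$ to meet $\alpha$, and then $c_\alpha>0$ by (iii).
\end{proof}

The dents enter the argument through the next lemma.

\begin{lem}\label{lem:short}
If every arc in $P$ is short, then $w_P>0$.
\end{lem}

\begin{proof}
Choose an arc $\alpha\subset P$, and let $E\subset\alpha^*$ be its dent. Let $M$ be obtained by translating the line through $E$ slightly into $K$. Then $M$ is admissible. Both endpoints of $E$ lie on $\alpha$, and $M$ meets $\alpha$ twice near each of them. Hence $n_P(M)\geq4$. The shadows of short arcs are pairwise disjoint, so together they contain at most two points of $M$. It follows that $w_P=h_P\geq4-2$.
\end{proof}

Comparing the two counts of the pieces now gives the upper bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
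By Equation~\eqref{eq:total} and Lemma~\ref{lem:nonnegative}, at most $k-1$ pieces have nonzero weight. By Lemmas~\ref{lem:nonnegative} and~\ref{lem:short}, every piece of weight zero contains an arc that is neither short nor a back arc. There are exactly $e-\delta-(m-1)$ such arcs. Together with Lemma~\ref{lem:many}, this gives
\[1-g-k+e+\ell-m\leq N\leq(k-1)+e-\delta-(m-1).\]
Hence $\ell+\delta\leq g+2k-1=\binom d2$. If $\ell=g+1$, then $\delta\leq d-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}(a) and (b)]
Theorem~\ref{thm:main} and Lemma~\ref{lem:bridges} give
\[e\leq\binom d2-\ell+2m-2.\]
Since $\ell\geq m$, Lemma~\ref{lem:petrovsky} yields
\[e\leq\binom d2+\frac38d(d-2)-1=\frac{(d-2)(7d+4)}{8}.\]
If $C$ is maximal, then $\binom d2-\ell=d-2$, and the same lemma gives $e\leq d-2+\frac34d(d-2)$.
\end{proof}

\section{Constructing curves with many edges}
We construct our curves by perturbing a multiple circle. This method goes back to Chevallier, and it was used to locate real bitangents in~\cite{BBG24}. Let $V_k$ be the set of real polynomials
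\[G(x,y)=\sum_{i=0}^kp_i(x)y^{k-i},\qquad p_0=1,\quad\deg p_i\leq4i.\]
We think of $x$ as a coordinate along the circle and of $y$ as the height above it.

\begin{defn}
Let $G\in V_k$. An \emph{island} of $G$ is a closed topological disc $D\subset\R^2$ such that $G$ has a constant nonzero sign on $\partial D$ and takes the opposite sign somewhere in $D$. A real number $x_0$ is a \emph{ledge} of $G$ if
\begin{itemize}
\item the largest real root $y_0$ of $G(x_0,y)$ is double, with $\partial_xG(x_0,y_0)\neq0$, and
\item there is a next largest real root $y_1<y_0$, and it is simple.
\end{itemize}
The ledge is \emph{closed} if $(x_0,y_0)$ and $(x_0,y_1)$ are joined by a path of real zeros of $G$ along which $\nabla G\neq0$.
\end{defn}

\begin{lem}\label{lem:transfer}
Suppose that $G\in V_k$ has $r$ ledges, of which $r'$ are closed. Suppose also that $G$ has $n$ pairwise disjoint islands and a nonsingular real zero outside of them. Then there is a smooth real curve $C$ of degree $2k$ with $C(\R)\subset\R^2$ such that
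\[e(C)\geq r,\qquad\delta(C)\geq r',\qquad\ell(C)\geq n+1.\]
\end{lem}

\begin{proof}
Let $\theta$ be the polar angle in the $(u,v)$-plane, and put $x=\tan(\theta/2)$ and $q=u^2+v^2-1$. There are real polynomials $A_i(u,v)$ of degree at most $2i$ that restrict to $p_i(x)/(1+x^2)^{2i}$ on the unit circle. For $\epsilon>0$, let
\[f_\epsilon=\sum_{i=0}^k\epsilon^iA_iq^{k-i}.\]
After homogenizing, the $A_i$ are bounded on the unit sphere of $\R^3$, and $f_\epsilon$ is monic in $q$. So all real projective zeros of $f_\epsilon$ lie in an annulus $|q|=O(\epsilon)$ in $\R^2$. Define a coordinate $y$ by $q=\epsilon y/(1+x^2)^2$. Then $\epsilon^{-k}(1+x^2)^{2k}f_\epsilon$ converges to $G$ as $\epsilon\to0$, with all derivatives, on compact subsets of the $(x,y)$-plane. Both properties remain true if we replace $f_\epsilon$ by a sufficiently close polynomial defining a smooth curve $C$.

Let $\epsilon$ be small. Each island contains an oval of $C$, and a further oval passes near the given zero. Hence $\ell(C)\geq n+1$.

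Choose small pairwise disjoint compact intervals around the ledges, and let $J$ be the interval around $x_0$. The coordinate $y$ is bounded on the part of $C(\R)$ over $J$, uniformly in $\epsilon$. By the implicit function theorem, this part contains a graph $\Lambda$ over $J$ passing near $(x_0,y_1)$. The points above $\Lambda$ form a single folded interval $\Phi$. It lies over the part of $J$ on one side of a point $x_\epsilon$, where $x_\epsilon\to x_0$.

Fix a compact interval $J'$ in the interior of $J$ that has $x_0$ in its interior. For $\tan(\theta/2)\in J'$, let $F(\theta)$ be the face of $K$ with outer normal $(\cos\theta,\sin\theta)$. The curve lies in the annulus and has a point with polar angle $\theta$. Hence every point of $C\cap F(\theta)$ has polar angle $\theta+O(\sqrt\epsilon)$ and is the outermost point of $C$ with its polar angle. So $C\cap F(\theta)\subset\Lambda\cup\Phi$. Moreover, $F(\theta)$ meets $\Lambda$ at one end of $J'$ and $\Phi$ at the other end.

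Meeting $\Lambda$ and meeting $\Phi$ are closed conditions on $\theta$. Since $J'$ is connected, some $F(\theta)$ meets both, and this face is an edge. If the ledge is closed, then $\Lambda$ and $\Phi$ lie on the same oval, and the edge is a dent. Edges coming from different ledges have different outer normals.
\end{proof}

For maximal curves, we arrange the roots of $G$ in pairs of very different sizes, as in Viro's patchworking~\cite{Vir84}. Chebyshev polynomials keep each pair non-real except over a few short intervals, so that the pairs do not hide each other. Let $T_n$ be the Chebyshev polynomial defined by $T_n(\cos\phi)=\cos n\phi$.

\begin{proof}[Proof of Theorem~\ref{thm:edges}(c)]
We may assume that $k\geq2$. Let $s_1=-2$, and let $s_2,\ldots,s_{k-1}$ be generic numbers close to $2$. For $1\leq i\leq k-1$, let $Z_i$ be the set of critical points of $T_{4i}(x-s_i)$. It consists of $2i$ minima with value $-1$ and $2i-1$ maxima with value $1$. By the choice of the $s_i$, the sets $Z_i$ are pairwise disjoint, and $|T_{4j}(x-s_j)|<1$ on $Z_i$ for distinct $i,j\geq2$. For $\mu>1$ close to $1$, put
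\[H_i(x,z)=z^2+2\mu T_{4i}(x-s_i)z+1.\]
Near each $\xi\in Z_i$, the discriminant of $H_i$ is nonnegative exactly on a short interval $I_\xi$, and it has simple zeros at the ends. So over $I_\xi$ the curve $H_i=0$ has a smooth oval with two ordinary vertical tangents. This oval lies in $z>0$ if $\xi$ is a minimum and in $z<0$ if $\xi$ is a maximum. Fix $\mu$ so close to $1$ that the $I_\xi$ are pairwise disjoint and miss $0$, and that for $\xi\in Z_i$ with $i\geq2$ the following hold over $I_\xi$:
\begin{enumerate}[(i)]
\item $H_j$ has no real root for $j\geq2$ and $j\neq i$, and
\item $H_1$ has two simple negative roots.
\end{enumerate}

Let $Q_0=1$, $Q_k=x^{4k}$, and $Q_i=2^{1-4i}T_{4i}(x-s_i)$ for $1\leq i\leq k-1$. Each $Q_i$ is monic of degree $4i$. For $t>0$, define $G\in V_k$ by
\[p_i(x)=\begin{cases}c_iQ_i(x)&\text{for odd $i$,}\\ c_i(tx)^{4i}Q_i(1/(tx))&\text{for even $i$,}\end{cases}\]
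where $c_0=c_1=1$ and, for $1\leq i\leq k-1$,
\[\frac{c_i^2}{c_{i-1}c_{i+1}}=\begin{cases}(2^{4i}\mu)^2&\text{for odd $i$,}\\ (2^{4i}\mu)^2t^{-8i}&\text{for even $i$.}\end{cases}\]

Let $t\to0$, with $x$ in a compact set not containing $0$. Then $p_i/c_i\to1$ for even $i$. For odd $i\leq k-1$, put $y=\rho_iz$ with $\rho_i=\sqrt{c_{i+1}/c_{i-1}}$. The ratios above tend to infinity at even indices, so the terms of $G$ with indices $i-1,i,i+1$ dominate. We obtain
\[\frac{G(x,y)}{c_{i+1}y^{k-i-1}}\longrightarrow H_i(x,z),\]
with all derivatives, locally uniformly in $z\in\C\setminus\{0\}$. Thus $G$ has one pair of roots for each odd $i\leq k-1$, approximated by $\rho_i$ times the roots of $H_i$, and $\rho_1\gg\rho_3\gg\cdots$. If $k$ is odd, there is one more root. It is asymptotic to $-c_kx^{4k}/c_{k-1}$, so it is simple, negative, and much smaller in absolute value than all others. We call this the \emph{odd chart}.

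The \emph{even chart} has coordinates $x'=1/(tx)$ and $y'=y/x^4$, with $x'$ in a compact set not containing $0$. It is disjoint from the odd chart for small $t$, and the change of coordinates preserves the order of the real roots. The polynomial $x^{-4k}G$ is given in terms of $x',y'$ by the same formulas as $G$, with the parities exchanged and with $c_i$ replaced by $c_it^{4i}$ for even $i$. So there is one pair of roots for each even $i$ with $2\leq i\leq k-1$, approximated by a positive multiple of the roots of $H_i$. There is also a simple negative root, asymptotic to $y'=-1$, which is much larger in absolute value than all others. If $k$ is even, there is a further simple negative root, which is much smaller in absolute value than all others.

For small $t$, each $\xi\in Z_i$ therefore gives an oval of $G=0$ in the chart with the parity of $i$. Small rectangles around these ovals are pairwise disjoint islands, and their number is
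\[\sum_{i=1}^{k-1}(4i-1)=(k-1)(2k-1)=g.\]
The root near $y'=-1$ in the even chart gives a nonsingular zero outside the islands.

Consider such an oval with $i\geq2$. By (i) and (ii), all other real roots over it are simple and negative, and at least one of them lies below the oval. One of them lies above the oval only if $\xi$ is a maximum and $i\equiv k\pmod2$. In all other cases, both vertical tangents of the oval are ledges. Put $v_i=2i$ if $i\equiv k\pmod2$, and $v_i=4i-1$ otherwise. Then $\sum_{i=1}^{k-1}v_i=\frac32k(k-1)$ and $v_1\leq3$. So $G$ has at least
\[2\sum_{i=2}^{k-1}v_i\geq3k(k-1)-6=\tfrac34d(d-2)-6\]
ledges. Lemma~\ref{lem:transfer} gives a curve with at least this many edges and with $g+1$ ovals.
\end{proof}

Finally, we show that Theorem~\ref{thm:main} is sharp up to $O(d)$ for every division of the total into ovals and dents. The values $2h(h-1)$ below run from $0$ to $d^2/2-O(d)$ in steps of size $O(d)$.

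\begin{thm}\label{thm:trade}
Let $h$ be odd with $1\leq h\leq k$. There is a smooth real curve $C$ of degree $2k$ with $C(\R)\subset\R^2$ such that $\delta(C)\geq2h(h-1)$ and $\ell(C)\geq g+1-2h(h-1)$.
\end{thm}

\begin{proof}
For small $\eta>0$, define a monic polynomial $S$ of degree $h$ by $S(0)=0$ and
\[S'(y)=h\prod_{j=1}^{(h-1)/2}\big((y-j)^2-\eta^2\big).\]
For $\eta=0$ this polynomial is strictly increasing. So for small $\eta$, the sign of $S(y)$ is that of $y$, and the value of $S$ at the local minimum $j+\eta$ is taken at exactly one other real point. That point is a simple solution and lies in $(0,j-\eta)$. Let $\lambda>0$ exceed all critical values of $S$, and put
\[G_h=S(y)-\lambda T_{4h}(x)\in V_h.\]
All real zeros of $G_h$ are nonsingular. For each $j$, the $4h$ solutions of $\lambda T_{4h}(x)=S(j+\eta)$ are ledges. Solving for $x$ along the corresponding monotone branch of $T_{4h}$ shows that each of them is closed by a path in $y>0$. This gives $2h(h-1)$ closed ledges.

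We now add ovals as in Harnack's construction~\cite{Har76}. We build $G_i\in V_i$ for $h\leq i\leq k$ with the following property. The polynomial $G_i(x,0)$ has $4i$ simple real roots. Each segment between consecutive roots, together with a branch of $G_i=0$, bounds a disc lying over that segment. The polynomial $yG_i$ has one and the same nonzero sign $\sigma_i$ in the interiors of these $4i-1$ discs. For $i=h$, this holds with $\sigma_h=-1$.

Given $G_i$, let $R_i(x)$ have degree $4(i+1)$ and only simple real roots, all to the right of the roots of $G_i(x,0)$. Choose its sign to be $-\sigma_i$ on the discs. For small $\eta_i>0$, put
\[G_{i+1}=yG_i+\eta_iR_i.\]
Each of the $4i-1$ discs is an island of $G_{i+1}$. After shrinking them slightly, they are pairwise disjoint and miss the $x$-axis. The islands from earlier steps lie further to the left, and they persist because they miss the $x$-axis. The closed ledges persist because their two roots and their paths lie in $y>0$.

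Over the interval spanned by the roots of $R_i$, we have $G_i(x,0)\neq0$. Hence near the $x$-axis we can write $G_{i+1}=(y-\psi(x))U(x,y)$, where $U$ has constant sign and the small function $\psi$ vanishes exactly at the roots of $R_i$. The regions between the axis and the graph of $\psi$ are the required discs for $G_{i+1}$.

In the end, $G_k$ has at least $2h(h-1)$ closed ledges and
\[\sum_{i=h}^{k-1}(4i-1)=g-(h-1)(2h-1)\geq g-2h(h-1)\]
pairwise disjoint islands. Its zeros on the $x$-axis are nonsingular and lie outside the islands. The theorem follows from Lemma~\ref{lem:transfer}.
\end{proof}

\end{document}
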